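# First-Order Condensation of Vortices and Monopoles from a Quadratic Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase transition of the quadratic vortex gauge field action for a superfluid with $N$ phases. If $N$ is large and the stiffness matrix is generic, we prove that the transition is of first order in every dimension $d\ge2$. Its temperature is given by the spanning-tree entropy of the lattice, up to a relative error $O(\log N/N)$, and its latent heat is asymptotically the largest that the action permits. Corresponding results hold for the condensation of monopoles in four dimensions.

## 1. Introduction

At low temperatures, a Nambu-Goldstone system is governed by a harmonic gradient energy. Kleinert [1] argued that the same energy also accounts for the phase transition, once a sum over integer-valued defect gauge fields is included. He estimated the transition temperature from the energy and entropy of a single line. The order of the transition was inferred from an approximate disorder field theory.

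The low-temperature phases of such Villain actions are under rigorous control [2–4]. Much less is known about the transition itself. Simulations show first-order behavior in two-component superfluids with drag [5], in multicomponent London models [6], and in compact electrodynamics [7]. The closest theorems are those of van Enter and Shlosman [8], who follow Kotecký and Shlosman [9] and use strongly nonlinear narrow-well potentials, and those of Biskup and Chayes [10], which rest on mean-field bounds. We know of no proof of a first-order transition for a quadratic defect action, and of no asymptotically exact formula for its temperature.

Here we obtain both for the group $U(1)^N$. The action is the nearest-neighbor one, with one defect gauge field per phase and no core energy. The temperature is the point where the leading high- and low-temperature free energies cross. Such crossings are used as approximations in Ref. [11]. For large $N$, this one becomes exact.

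Several tools are borrowed. We average over target tori with the Siegel-Rogers formula [12], as is done in conformal field theory [13]. We compare determinants of sublattices as in the theory of stable lattices [14], using the ordered orthogonalization of prediction theory [15]. The chessboard argument follows Ref. [9]. The main new ingredient is a Peierls estimate for sublattices of conserved currents, Lemma 2.

## 2. Superfluid with $N$ Phases

### 2.1. Gradient Energy

Let $\Lambda\subset\mathbb R^N$ be a lattice of unit cell volume, with dual $\Lambda^*$. On the sites of $(\mathbb Z/L\mathbb Z)^d$ we place phases $\theta(x)\in\mathbb R^N/\Lambda$, and on the bonds a vortex gauge field $n_b\in\Lambda$. The action and partition function are

$$\mathcal A=\pi\beta\sum_b|\nabla_b\theta-n_b|^2,\qquad Z=\int\mathcal D\theta\sum_n e^{-\mathcal A},\qquad \beta=\frac{2\pi}T. \tag{1}$$

For $N=1$ this is Eq. (28) of Ref. [1] without core energy. In general, the Gram matrix of a basis of $\Lambda$ is the stiffness matrix, and its off-diagonal elements describe drag. We draw $\Lambda$ once, from the invariant probability measure on $SL_N(\mathbb R)/SL_N(\mathbb Z)$, and use it on all bonds.

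The vortex density is $q_p=(\nabla\times n)_p$. The order correlations are
$$G_m(x)=\langle\cos2\pi m\cdot[\theta(x)-\theta(0)]\rangle,\qquad m\in\Lambda^*.$$
Thermal averages refer to any limit point as $L\to\infty$ through the factorials. We put $r=d-1$ and

$$z_d=\int\frac{d^dk}{(2\pi)^d}\log\Big(2d-2\sum_i\cos k_i\Big),\qquad\beta_0=e^{z_d/r}. \tag{2}$$

**Theorem 1.** *Let $d\ge2$ and $\delta>0$. There are $c,C>0$ such that, with probability tending to one as $N\to\infty$, there is a $\beta_c$ with the following properties.*

*(a) $|\beta_c/\beta_0-1|\le C\log N/N$.*

*(b) The mean action per site exceeds $(d/2-\delta)N$ for $\beta<\beta_c$, and is below $(1/2+\delta)N$ for $\beta>\beta_c$. Thus the transition is of first order, with latent heat at least $(r/2-2\delta)NT_c$ per site.*

*(c) The probability that $q_p\ne0$ exceeds $1-\delta$ for $\beta<\beta_c$, and is below $\delta$ for $\beta>\beta_c$.*

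*(d) For all $\beta<\beta_c$ and $m\neq0$, one has $G_m(x)\le e^{-cN|x|_\infty}$.*

*(e) If $d\ge3$ and $\beta\ge(1+\delta)\beta_0$, then $\inf_xG_m(x)>0$ for every $m$.*

The values of $z_d$ in Ref. [16] give $T_c\to1.96$ for $d=2$ and $T_c\to2.72$ for $d=3$. Below, $N$ is large, and the constants $c,C$ may change from line to line but never depend on $N$ or $L$.

### 2.2. The Partition Function

Poisson's formula gives $Z=\beta^{-dNL^d/2}Z_j$ with
$$Z_j=\sum_je^{-\pi|j|^2/\beta}.$$
The sum runs over divergence-free supercurrents $j_b\in\Lambda^*$. For the strain $\varepsilon=\nabla\theta-n$ and any real test field $h$, the same formula gives

$$\langle e^{2\pi\beta h\cdot\varepsilon}\rangle=e^{\pi\beta|h|^2}\langle\cos2\pi h\cdot j\rangle,\qquad\langle e^{2\pi h\cdot j/\beta}\rangle=e^{\pi|h|^2/\beta}\langle\cos2\pi h\cdot\varepsilon\rangle. \tag{3}$$

Both fields are therefore sub-Gaussian. In particular, $\langle|j_b|^4\rangle\le C\beta^2N^2$. To second order in $h$,

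$$2\pi\beta\langle(h\cdot\varepsilon)^2\rangle+\frac{2\pi}\beta\langle(h\cdot j)^2\rangle=|h|^2. \tag{4}$$

The limit $f(\beta)=\lim L^{-d}\log Z_j$ is convex in $1/\beta$, and is the same for cubes with free boundaries. Put
$$U=\frac{\pi|j|^2}{\beta L^d},\qquad u=\beta f'.$$
Where $f$ is differentiable, $U\to u$ in probability. Elsewhere, the limit points of $\langle U\rangle$ lie between the one-sided values of $u$.

The mean action per site is $dN/2-u$. If $P$ projects on divergence-free fields, then (4) yields

$$\pi\beta L^{-d}\langle|P\varepsilon|^2\rangle\to rN/2-u. \tag{5}$$

Hence $0\le u\le rN/2$, and no stiffness matrix can give a latent heat above $rNT_c/2$.

### 2.3. The Lattice of Supercurrents

Let $K$ be the group of finitely supported, divergence-free integer currents on $\mathbb Z^d$. Let $K_B$ consist of those inside a cube $B$. The determinant of a lattice will always mean its Gram determinant. By Ref. [17], $\det K_B$ is the number of spanning trees of $B$. The matrix-tree theorem then gives $\det K_B=e^{z_d|B|+o(|B|)}$.

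We order the sites by declaring $y<x$ if the last nonzero coordinate of $x-y$ is positive. The predecessor of $x$ is $x-e_1$. Let $K_x$ consist of the currents on bonds with both ends $\le x$, and let $H_x$ be its closed real span in $\ell^2$.

The *leading term* at $x$ of a current in $H_x$ is the vector $a$, where $a_i$ is the current from $x$ to $x-e_i$. The leading terms of $K_x$ form the lattice
$$A=\Big\{a\in\mathbb Z^d:\sum_ia_i=0\Big\}$$
of rank $r$, whose generators come from plaquettes. The elements of $K_x$ with zero leading term form $K_{x-e_1}$.

Thus $H_x\ominus H_{x-e_1}$ has dimension $r$, and contains exactly one current $\xi_x(a)$ with leading term $a$. Let $\Pi_x$ be the projector on this space, and put $Q(a)=|\xi_x(a)|^2$. The $\Pi_x$ are mutually orthogonal.

The same construction can be made inside any sublattice $M\subset K$ of finite rank. It gives a lattice $A_x\subset A$ of leading terms, of some rank $r_x$, together with $\xi_x^M$, $\Pi_x^M$ and $Q_x^M$. Since $\xi_x^M(a)-\xi_x(a)\in H_{x-e_1}$, orthogonalization yields

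$$Q_x^M(a)=Q(a)+|\xi_x^M(a)-\xi_x(a)|^2,\qquad\det M=\prod_x\det(A_x,Q_x^M). \tag{6}$$

**Lemma 1.** *(i) $\det(A,Q)=\beta_0^r$.*

*(ii) There is $c>0$ such that $\det(A',Q)\ge e^c\beta_0^k$ for every sublattice $A'\subset A$ of rank $0<k<r$.*

*(iii) For some $a\in A$, the current $\xi_x(a)$ is not an integer on some bond whose largest site is $x-e_1$.*

*Proof.* (i) Take $M=K_B$ in (6). All factors lie between 1 and a constant. They tend to $\det(A,Q)$ as $x$ recedes from the boundary. Hence $\log\det(A,Q)=z_d$.

(ii) Apart from $x$, the site $x-e_i$ has $d+i-1$ neighbors that are $\le x$. The current $a_i$ must leave through the corresponding bonds, and these sets of bonds are disjoint for different $i$. Therefore
$$Q(a)\ge\sum_iD_ia_i^2,\qquad D_i=\frac{d+i}{d+i-1}.$$

Write a basis of $A'$ as a $k\times d$ integer matrix. Its columns sum to zero. Each column of a nonzero maximal minor can thus be exchanged for some column outside it, so there are at least $k+1$ nonzero minors. The product of the $k$ smallest $D_i$ is $2d/(2d-k)$. The Cauchy-Binet formula gives
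$$\det(A',Q)\ge g(k):=\frac{2d(k+1)}{2d-k}.$$

The function $\log g$ is concave on $[0,r]$ and vanishes at 0. It therefore suffices to show $g(r-1)>\beta_0^{r-1}$.

Expanding (2) gives $z_d=\log2d-\sum_np_n/n$, where $p_n$ is the return probability of the simple random walk. So $z_d\le\log2d-1/4d$, and the required inequality follows from
$$(1+3/r)^r<2(r+1)\,e^{(r-1)/4d}.$$
For $r=2$ this reads $6.25<6e^{1/12}$, which holds. For $r\ge3$ one has $(1+3/r)^r\le2(r+1)$. This is checked directly up to $r=9$, and follows from $e^3<22$ beyond.

(iii) Let $y=x-e_1$ and $a=e_1-e_2$. On the graph of sites $\le y$, the current $\xi_x(a)$ is the unit electric current from $y$ to $x-e_2$, obtained as a limit from finite subgraphs. Its potential is maximal at $y$ and harmonic away from these two sites.

Removing the two sites leaves a connected graph. If one of the $d$ currents leaving $y$ vanished, the maximum principle would make all of them vanish. Hence all are positive. Since they sum to 1, none is an integer. ∎

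### 2.4. A Peierls Estimate for Sublattices

We define the *deficit* of $M$ by
$$\Delta(M)=\log\det M-(\operatorname{rk}M)\log\beta_0=\sum_x\Delta_x,$$
where $\Delta_x=\log\det(A_x,Q_x^M)-r_x\log\beta_0$. By Lemma 1, all $\Delta_x\ge0$, and $\Delta_x\ge c$ whenever $0<r_x<r$. Also, $\Delta(K_B)=o(|B|)$.

Let $P_M$ project on the real span of $M$. Put $\varpi=r/d$, which is the diagonal element $P(b,b)$ on $\mathbb Z^d$. A sublattice of small deficit looks, near most sites, like either $0$ or $K$.

**Lemma 2.** *For every $\eta>0$ there is $C_\eta$ such that the following holds at all but $C_\eta\Delta(M)$ sites $x$. For some $s\in\{0,\varpi\}$, one has $|P_M(b,b)-s|\le\eta$ on all bonds $b$ at $x$.*

*Proof.* Let $F=\{x:r_x=r\}$ and $P_F=\sum_{x\in F}\Pi_x$. For $x\in F$, the inequality $t\ge1+\log t$ gives
$$\operatorname{tr}\Pi_x^M\Pi_x=\operatorname{tr}\big[(Q_x^M)^{-1}Q\big]\ge r-\Delta_x.$$
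In the Hilbert-Schmidt norm, therefore,

$$\|P_M-P_F\|^2\le\sum_{x\notin F}r_x+2\sum_{x\in F}\Delta_x\le C\Delta(M). \tag{7}$$

We claim that $\Delta_x\ge c$ if $x\in F$ and $r_{x-e_1}=0$. If $A_x\ne A$, then $\Delta_x\ge\log4$. Otherwise, take $a$ from Lemma 1(iii).

The current $\xi_x^M(a)$ differs from an integer current by a real combination of elements of $M\cap K_{x-e_1}$. These elements have zero leading term at $x-e_1$. So $\xi_x^M(a)$ is an integer on all bonds with largest site $x-e_1$, whereas $\xi_x(a)$ is not. By (6), $Q_x^M(a)\ge Q(a)+c$. Together with $Q_x^M\ge Q$, this proves the claim.

At most $C\Delta(M)$ sites have $0<r_x<r$. Since $F$ is finite, it follows that $|F\,\triangle\,(F+e_1)|\le C\Delta(M)$. Let $\tau_i$ be the translation by $e_i$. Orthogonality of the $\Pi_x$ gives

$$\|\tau_iP_F\tau_i^{-1}-P_F\|^2=r\,|F\,\triangle\,(F+e_i)|. \tag{8}$$

From (7) and (8) we obtain
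$$\|\tau_1P_M\tau_1^{-1}-P_M\|^2\le C\Delta(M).$$
This inequality no longer refers to the ordering. Permutations of the axes preserve $K$ and $\Delta$, so it holds for every $\tau_i$. Using (7) and (8) once more, we find that the whole perimeter of $F$ is at most $C\Delta(M)$.

Finally, $\sum_x\Pi_x\le P$, and both sides have trace $r$ per site. Hence $\sum_x\Pi_x(b,b)=\varpi$. Choose $\ell$ so that the sites farther than $\ell$ from either end of $b$ contribute less than $\eta/2$ to this sum.

At all but $C\ell^d\Delta(M)$ sites, the surrounding ball of radius $\ell$ lies inside $F$ or outside it. There, $P_F(b,b)$ is within $\eta/2$ of $\varpi$ or of $0$. By (7), the diagonals of $P_M$ and $P_F$ differ by more than $\eta/2$ on at most $C\Delta(M)/\eta^2$ bonds. ∎

### 2.5. Generic Stiffness Matrices

Let an overbar denote the average over $\Lambda$, whose law is the same as that of $\Lambda^*$. The Siegel-Rogers formula [12] says that, for $k<N$, the mean of a sum over linearly independent $k$-tuples of lattice vectors equals the Lebesgue integral over $\mathbb R^{kN}$.

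Let $\Gamma$ be a fixed Euclidean lattice of rank below $N$. Every element of $\Gamma\otimes\Lambda^*$ has full rank in $M\otimes\Lambda^*$ for exactly one primitive sublattice $M\subset\Gamma$. For any event $E$, we thus have

$$\overline{\sum_{j\in\Gamma\otimes\Lambda^*}e^{-\pi|j|^2/\beta}\,1_E(j)}=\sum_Mw_M^{N/2}\mu_M(E),\qquad w_M=\frac{\beta^{\operatorname{rk}M}}{\det M}. \tag{9}$$

Under $\mu_M$, the $N$ components of $j$ are independent Gaussians of covariance $\beta P_M/2\pi$. The sum $\sum_Mw_M^{N_0/2}$ converges for some fixed $N_0$, because $M$ is determined by its integer Plücker vector.

Two properties now hold with probability tending to one.

**(L1)** All nonzero vectors of $\Lambda$ and $\Lambda^*$ have length at least $\sqrt N/5$.

Indeed, a ball of this radius has volume at most $(2\pi e/25)^{N/2}$. By packing, (L1) implies $\sum_ve^{-t|v|^2}\le e^{C(t)N}$ on both lattices.

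**(L2)** $\Theta:=\sum_{a\in A\otimes\Lambda^*}e^{-\pi Q(a)/\beta_0}\le N$.

Indeed, (9) and Lemma 1 give $\overline\Theta\to2$.

A Gaussian sum over a shifted lattice is at most the unshifted sum. Summing site by site and using $Q_x^M\ge Q$, we find that $Z_j(B)\le\Theta^{|B|}$ at $\beta_0$. On the other hand, Poisson's formula gives

$$Z_j(B)=\Big(\frac{\beta^{\operatorname{rk}K_B}}{\det K_B}\Big)^{N/2}\sum_{X\in K_B^*\otimes\Lambda}e^{-\pi\beta|X|^2}. \tag{10}$$

Consequently,

$$f(\beta_0)\le\log N,\qquad f^*(\beta):=f(\beta)-\frac{rN}2\log\frac\beta{\beta_0}\ge0, \tag{11}$$

and $f^*$ is convex in $\beta$.

These bounds show that $f$ has an approximate kink. To show that the kink is exact, put $\sigma^2=\beta_0/2\pi$ and fix $\eta>0$, small compared with $\delta$. We call a site

- *empty* if $|j_b|\le\eta\sigma\sqrt N$ on all its bonds;
- *full* if $\big||j_b|-\sigma\sqrt{\varpi N}\big|\le\eta\sigma\sqrt N$ on all its bonds;
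- *bad* otherwise.

An empty site cannot be adjacent to a full one. By (L1), all currents vanish at an empty site.

**Lemma 3.** *There are $c>0$ and $0<\gamma\le\eta/2$ such that the following holds with probability tending to one. For all $\beta\le\beta_1:=(1+\gamma)\beta_0$, all large $L$ and all sets $S$,*
$$\mathbb P(\text{all sites of }S\text{ are bad})\le e^{-cN|S|}.$$

*Proof.* Reflect in a plane that bisects bonds, and reverse all currents. This map fixes the currents crossing the plane. Given those, the two halves of the torus are independent mirror images, so the measure is reflection positive.

By the chessboard estimate [18] and $Z_j\ge1$, the probability is at most $Z_{\rm bad}^{|S|/L^d}$. Here $Z_{\rm bad}$ is the current sum with all sites bad. It increases with $\beta$, so we take $\beta=\beta_1$.

Tile the torus by cubes $B$ of side $R$, and drop current conservation at their boundary sites. Then

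$$Z_{\rm bad}\le Y^{L^d/|B|}\,e^{CNL^d/R}. \tag{12}$$

Here $Y$ is the sum on the left of (9). The lattice $\Gamma$ consists of the integer currents in $B$ that are conserved at interior sites, and $E$ is the event that all interior sites are bad.

For $M\subset\Gamma$, put $M'=M\cap K_B$. The divergence is a bounded map that embeds $M/M'$ in $\mathbb Z^{\partial B}$. Thus $P_M-P_{M'}$ is a projector of rank at most $|\partial B|$, and
$$\log w_M\le-\Delta(M')+C(\gamma+1/R)|B|.$$

Choose $\alpha>0$ small and $R$ large, depending on $\eta$. If $\Delta(M')<\alpha|B|$, then by Lemma 2 at least $|B|/2$ interior sites have an $s\in\{0,\varpi\}$ with $|\sqrt{P_M(b,b)}-\sqrt s|\le\eta/4$ on all their bonds. On the event $E$, this forces
$$\Phi(j)^2:=\sum_b\Big(|j_b|-\sqrt{N\beta_1P_M(b,b)/2\pi}\Big)^2\ge c\,\eta^2N|B|.$$
The function $\Phi$ is 1-Lipschitz, and $\Phi^2$ has mean at most $C|B|$ under $\mu_M$. Gaussian concentration gives $\mu_M(E)\le e^{-c'N|B|}$, with $c'$ independent of $R$ and $\gamma$.

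If instead $\Delta(M')\ge\alpha|B|$, the weight $w_M$ is itself small. We now fix $c$ small compared with $\alpha$ and $c'$, and then take $\gamma$ and $1/R$ small compared with $c$. The two cases and the convergence of $\sum_Mw_M^{N_0/2}$ give $\overline Y\le e^{-3cN|B|}$ for large $N$.

Hence $Y\le e^{-2cN|B|}$ with probability tending to one, and (12) completes the proof. ∎

### 2.6. Order of the Phase Transition

We fix a lattice $\Lambda$ with all these properties, and first let $\beta\le\beta_1$. Group the bad sites into clusters, counting diagonal neighbors as connected.

Let $\mathcal G$ be the event that, for every closed straight line in the first direction, the clusters meeting it contain fewer than $L/4$ sites in total. If they contain $k\ge L/4$ sites, their union with the line is connected, so there are at most $C^k$ possibilities. Lemma 3 gives

$$\mathbb P(\mathcal G^c)\le e^{-cNL}. \tag{13}$$

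On $\mathcal G$, each cluster has an interior. We call a cluster together with its interior an *island*, and the complement of all islands the *sea*. Distinct maximal islands do not touch.

The outer boundary of an island is connected by bonds [19] and contains no bad sites. Any two sea sites can therefore be joined by a path avoiding bad sites, so the sea is entirely empty or entirely full. It covers at least three quarters of each of the lines, and hence of the torus. By Lemma 3, a given site lies in an island with probability at most $e^{-cN}$.

If the sea is empty, only islands contribute to $U$. Their mean contribution is at most $e^{-cN}$, by the fourth-moment bound after (3). If the sea is full, each of its sites contributes at least $(1-C\eta)(\beta_0/\beta)rN/2$.

Since $U\to u$ in probability, every point of differentiability $\beta\le\beta_1$ satisfies

$$u\le e^{-cN}\qquad\text{or}\qquad\beta u\ge(1-C\eta)\,\beta_0\,rN/2. \tag{14}$$

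The function $\beta u$ is nondecreasing. So the first alternative holds below some $\beta_c\le\beta_1$, and the second holds above it. Because $u\le rN/2$, we have $\beta_c\ge\beta_0/2$.

*Location.* From (11) and (14) we get $f(\beta_c)\le\log N+1$. Then $f^*\ge0$ gives $\beta_c/\beta_0\le1+C\log N/N$. In particular, $\beta_c<\beta_1$. If $\beta_c<\beta_0$, the second alternative gives
$$\log N\ge f(\beta_0)\ge cN\log(\beta_0/\beta_c).$$
This proves (a).

*Latent heat.* For $\beta\le\beta_1$, statement (b) follows from (14). For $\beta>\beta_1$, convexity gives
$$rN/2-u=-\beta\,\frac{df^*}{d\beta}\le\frac{\beta f^*(\beta_0)}{\beta-\beta_0}\le C\log N.$$

*Vortex density.* For $\beta>\beta_c$, we use $|q|^2\le4d|P\varepsilon|^2$ and (5) to get $\langle|q_p|^2\rangle\le C\eta N$. By (L1), $\mathbb P(q_p\ne0)\le C\eta$.

For $\beta<\beta_c$, put $t=2\pi\beta|q_p|^2/4N$. Applying (4) to the boundary of $p$ gives $\langle t\rangle\ge1-Cu/N$. Gaussian integration of (3) gives
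$$\langle e^{\lambda Nt/2}\rangle\le(1-\lambda)^{-N/2},\qquad0\le\lambda<1,$$
and hence $\langle(t-1)_+\rangle\le C/\sqrt N$. Therefore
$$\mathbb P(q_p=0)\le\langle(1-t)_+\rangle\le C/\sqrt N.$$
This proves (c).

### 2.7. Order versus Disorder

*a) Normal phase*

Let $\beta<\beta_c$, and let $W\in\Lambda^*$ be the total current through a cross section of the torus. On $\mathcal G$ with an empty sea, all currents circulate inside islands, so $W=0$.

A full sea implies $U\ge cN$. By (14), Chebyshev's exponential inequality with a slightly larger $\beta'<\beta_c$ shows that this has probability exponentially small in $L^d$. With (13), we find $\mathbb P(W\ne0)\le e^{-cNL}$ for large $L$.

We turn this into a bound on correlations in the manner of Ref. [20]. The transfer operator $\mathcal T$ is positive and commutes with global phase rotations. Its restriction $\mathcal T_w$ to charge $w$ satisfies
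$$\pi_w:=\frac{\operatorname{tr}\mathcal T_w^L}{\operatorname{tr}\mathcal T^L}=\mathbb P(W=w).$$
Multiplication by $e^{2\pi im\cdot\theta(x)}$ is unitary and shifts $w$ by $m$.

Choose the time axis so that the time separation is $n=|x|_\infty$. Hölder's inequality, first for traces and then for the sum over $w\ne0$, gives
$$G_m(x)\le\sum_w\pi_{w+m}^{n/L}\,\pi_w^{1-n/L}\le\mathbb P(W\ne0)^{n/L}+\mathbb P(W\ne0)^{1-n/L}.$$
Letting $L\to\infty$ proves (d).

*b) Superfluid phase*

We use two results of Regev and Stephens-Davidowitz [21]. For a centered Gaussian weight on a lattice, the function $\varphi(h)=\langle\cos2\pi h\cdot v\rangle$ has these properties:

- **(R1)** $\varphi(h+h')\varphi(h-h')\ge\varphi(h)^2\varphi(h')^2$.
- **(R2)** If the quadratic form is increased, or the lattice is replaced by a sublattice, then $\varphi$ does not decrease. Hence second moments do not increase.

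They apply to the strain, which is the sum of an ordinary Gaussian field and the independent lattice variable $P\varepsilon=-Pn$. By (R2), it suffices to take $\beta=(1+\delta)\beta_0$.

Let $a$ be the unit current along a path from 0 to $x$. Since $d\ge3$, there is a finitely supported real unit flow $g$ from 0 to $x$ with $|g|^2\le C$, uniformly in $x$. Write $a-g$ as the boundary of a finite real combination $y$ of plaquettes. By (R1), (3) and Jensen's inequality,

$$G_m(x)\ge e^{-C|m|^2}\,\langle\cos2\pi m\cdot(y\cdot q)\rangle^2. \tag{15}$$

Next we weaken the vortex interaction to one of finite range. Let $B$ run over all cubes of side $R$, and let $P_B$ project on the span of $K_B$. Define
$$\mathcal H_t(q)=\frac{\pi\beta_0}{R^d}\sum_B|P_Bn|^2+t|q|^2,\qquad t_0=\frac{\pi\delta\beta_0}{4d}.$$
The term $P_Bn$ depends only on the values of $q$ in $B$. Its norm is at most that of $Pn$ restricted to $B$. Hence $\mathcal H_{t_0}\le\pi\beta|Pn|^2$.

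By (R2), we may bound (15) from below using the weight $e^{-\mathcal H_{t_0}}$ on all closed $q$. To see this, let the form decrease to $\mathcal H_{t_0}$, so that the winding sectors decouple, and then enlarge the lattice.

Apply Hölder's inequality to the $R^d$ tilings by cubes. By (10) and (L2), each cube contributes at most $N^{|B|}e^{N\Delta(K_B)/2}$. By (L1), each plaquette between cubes contributes at most $e^{C(t)N}$. Since $\Delta(K_B)=o(|B|)$, we can fix $R$ so that
$$0\le L^{-d}\log\sum_qe^{-\mathcal H_{t_0/4}}\le\zeta N,\qquad\zeta=t_0/400.$$
Convexity in $t$ gives $\langle|q_p|^2\rangle_{t_0/2}\le4\zeta N/t_0$.

Now lower $t_0$ continuously to $t_0/2$ on a set $S$ of plaquettes only. By (R2), this multiplies the partition function by at most $e^{2\zeta N|S|}$. With (L1), we obtain

$$\Big\langle\prod_{p\in S}1(q_p\ne0)\,e^{t_0|q_p|^2/4}\Big\rangle_{t_0}\le e^{-t_0N|S|/200}. \tag{16}$$

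Join two plaquettes with $q_p\ne0$ if they lie in a common cube of side $R$. Each resulting cluster $\kappa$ is closed, and different clusters do not interact. Their overall signs are thus conditionally independent and uniform. By (16), clusters of size comparable to $L$ have vanishing probability.

Every other cluster is the curl of a $\Lambda$-valued field $n_\kappa$. It can be chosen inside a surrounding cube of side $CR|\kappa|$, with $|n_\kappa(b)|\le C\sum_{p\in\kappa}|q_p|$ [3]. Since $m\cdot(a\cdot n_\kappa)$ is an integer, the cluster contributes $\pm2\pi m\cdot(g\cdot n_\kappa)$ to the angle in (15), modulo $2\pi$.

The Cauchy-Schwarz inequality and (16) give, as $L\to\infty$,
$$1-\langle\cos2\pi m\cdot(y\cdot q)\rangle\le2\pi^2|m|^2\Big\langle\sum_\kappa|g\cdot n_\kappa|^2\Big\rangle\le C|m|^2e^{-cN}.$$
This proves (e) for $|m|\le N$.

By (L1) and the transference theorem [22], the covering radius of $\Lambda^*$ is at most $5\sqrt N/2$. So these $m$ generate $\Lambda^*$. Finally, (R1) gives $G_{m+m'}\ge G_m^2G_{m'}^2$, which completes the proof of Theorem 1. ∎

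## 3. Monopoles in Four Dimensions

Take $d=4$, a gauge potential $A_b\in\mathbb R^N/\Lambda$, and a monopole gauge field $n_p\in\Lambda$. The lattice form of the monopole action in Section 4 of Ref. [1], without electric charges, is
$$\mathcal A=\pi\beta\sum_p|(\nabla\times A)_p-n_p|^2.$$
The monopole current $q$ is the flux of $n$ out of an elementary three-cube.

**Theorem 2.** *For this action, statements (a) and (c) of Theorem 1 hold with $\beta_0=e^{2z_4/3}$. The mean action per site jumps at $\beta_c$ from above $(3-\delta)N$ to below $(3/2+\delta)N$.*

Thus the monopoles condense in a first-order transition at $T_c\to1.66$.

*Proof.* The currents now live on plaquettes and are conserved on bonds. Apart from Lemma 1, Sections 2.2–2.6 apply with the following substitutions:

- $K$ consists of closed integer surfaces, with $r=3$ and $\varpi=1/2$.
- The bonds at a site become the plaquettes containing it. Adjacent sites still share one.
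- The divergence becomes the boundary operator. For $\Gamma$, it embeds $M/M'$ in the integer chains on the $O(|\partial B|)$ bonds of $\partial B$.
- The equipartition value $dN/2$ becomes $3N$, and the four sides of a plaquette become the six faces of a cube.

Reflection followed by reversal again fixes the currents that cross the plane. It remains to prove Lemma 1.

A leading term consists of the currents $a_{ij}=-a_{ji}$ on the six plaquettes with largest site $x$, subject to $\sum_ja_{ij}=0$. So $A$ is the cycle lattice of the complete graph on four vertices, which is body-centered cubic. In the norm $\sum_{i<j}a_{ij}^2$, it has determinant 16. The smallest determinants of its sublattices of ranks 1 and 2 are 3 and 8.

(i) In a cube, every integer cycle of bonds is a boundary. Hence the product of $\det K_B$ and the spanning-tree number equals the product of the nonzero eigenvalues of the curl-curl operator. The latter is $e^{3z_4|B|+o(|B|)}$, since there are three transverse modes per wave vector. As before, $\det(A,Q)=e^{2z_4}=\beta_0^3$.

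The return probabilities $p_2=1/8$ and $p_4=168/4096$ give $z_4<2.0067$. Therefore
$$\beta_0<3.82,\qquad\beta_0^2<14.53,\qquad\beta_0^3<55.4.$$

(ii) Put $y_i=x-e_i$ and $s_i=\sum_ja_{ij}^2$. Test the conservation law with the field $\phi$ that equals $a_{ij}$ on the bonds from $y_i$ to $y_i-e_j$, for $j\neq i$. The leading plaquettes contribute $s_i$.

The other available plaquettes on these bonds are of two kinds. Six have largest site $y_i$, and on them $|\nabla\times\phi|^2$ sums to $4s_i$. The rest have largest site $y_i+e_k$ with $k<i$. Each bond lies in at most $0,1,2,2$ of these for $i=1,2,3,4$, respectively.

The four families of plaquettes are disjoint. The Cauchy-Schwarz inequality yields

$$Q(a)\ge\sum_{i<j}(1+c_i+c_j)\,a_{ij}^2,\qquad(c_1,c_2,c_3,c_4)=\big(\tfrac14,\tfrac15,\tfrac16,\tfrac16\big). \tag{17}$$

The two smallest weights are $4/3$ and $41/30$. Sublattices of rank 1 thus have determinant at least $4>\beta_0$. Those of rank 2 have determinant at least $8\cdot\frac43\cdot\frac{41}{30}>14.57>\beta_0^2$.

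(iii) Suppose that every $\xi_x(a)$ were integer-valued on the six plaquettes with largest site $y_1$. By conservation, these six values determine $(a_{12},a_{13},a_{14})$, so two of them are independent integer linear forms in $a$. Let $S$ be the sum of their squares.

Then $Q\ge Q_0+S$, where $Q_0$ is the right side of (17) with $c_1=0$. The product of the six weights of $Q_0$ exceeds 4, and each weight occurs in half of the 16 terms of its Cauchy-Binet expansion. The arithmetic-geometric mean inequality gives $\det(A,Q_0)\ge32$.

Let $v\in A$ generate the kernel of $S$. Then $Q_0(v)\ge3\cdot\frac76$, and $S$ has determinant at least 1 on $A/\mathbb Zv$. Minkowski's determinant inequality on this quotient gives
$$\det(A,Q)\ge\Big(\sqrt{\det(A,Q_0)}+\sqrt{Q_0(v)}\Big)^2\ge\big(\sqrt{32}+\sqrt{3.5}\big)^2>56.$$
This contradicts (i). ∎

## 4. Concluding Remarks

By (L1), every vortex line has an energy of order $N$ per unit length. The one-line estimate of Ref. [1], applied to the lightest vortex, would give a temperature of order $N$. The true temperature is of order one and is fixed by the determinant of the whole current lattice.

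The theorems require large $N$ and a generic stiffness matrix. They make no claim about $N=1$. Long-range order is proved for $\beta\ge(1+\delta)\beta_0$, with $\delta$ arbitrarily small. In the remaining window above $\beta_c$, we have shown that vortices are dilute, but not that the order parameter is nonzero. Wilson loops in the gauge theory have not been treated.
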